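# Two-loop equation of state and self-bound liquid of Rabi-coupled Bose mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

When the mean-field energy of a two-component Bose gas nearly cancels, quantum fluctuations determine its equation of state and can bind it into a liquid. A coherent coupling between the components tunes these fluctuations, which so far have been treated at Gaussian (one-loop) order. Here we derive the complete two-loop energy near the collapse point, for unequal scattering lengths and any ratio of Rabi frequency to interaction energy. It consists of a logarithm with an exact coefficient and a universal crossover function given by explicit integrals. Three-body physics at short distance enters through one length, independent of the drive. For the symmetric mixture we obtain closed forms at zero Rabi frequency and to first order in it. At strong drive we obtain the three-body coupling of the dressed atoms to fourth order in the scattering lengths, for any asymmetry. Finally, we find the first systematic corrections to the density and binding energy of the droplet, and a relation between them with no adjustable parameter.

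## Introduction

A Bose mixture with interspecies attraction can be stabilized against collapse by the zero-point energy of its spin excitations [1,2]. The resulting droplets have been observed in potassium [3,4]. Cappellaro, Macrì, Bertacco and Salasnich [5] added a Rabi coupling, computed the Gaussian equation of state of the symmetric mixture, and expanded it to first order in the Rabi frequency. Lavoine et al. [6] extended the Gaussian result to asymmetric mixtures and all Rabi frequencies, and tested it experimentally. At strong drive it contains an effective three-body repulsion, which was also obtained from the three-body problem [7] and from third-order perturbation theory [8].

These equations of state omit the interaction between quasiparticles. For a single component that interaction produces Wu's logarithm [9] and a constant that depends on three-body scattering [10,11]. The need for a two-component extension was noted in Ref. [12], and Monte Carlo energies do depart from the Gaussian theory [13]. Later refinements include corrected phonon velocities [14], pairing [15], finite-range terms [16] and corrections for weak interspecies interaction [17]. To our knowledge, the full next order in the droplet regime has not been obtained, with or without a drive.

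In this article we calculate it. We use the loop expansion with a three-body counterterm, following Braaten and Nieto [10]. The calculation is tractable because the density mode at the collapse point is a free particle at Gaussian order [6]. The result is a perturbative expansion whose remainder is fixed by power counting; we do not claim a mathematically rigorous error bound.

## Results

### Microscopic theory near the collapse point

We set $\hbar=m=1$ and work at zero temperature. With Rabi frequency $\omega_R$, detuning $\delta$ and $g_{ij}=4\pi a_{ij}$,

$$
H=\int d^3r\Big[-\tfrac12\sum_i\psi_i^\dagger\nabla^2\psi_i-\omega_R(\psi_1^\dagger\psi_2+\psi_2^\dagger\psi_1)-\tfrac{\delta}{2}(\hat n_1-\hat n_2)+\tfrac12\sum_{ij}g_{ij}:\!\hat n_i\hat n_j\!:\Big].\tag{1}
$$

We take $a_{11},a_{22}>0>a_{12}$ and define

$$
\bar a=\frac{a_{11}a_{22}-a_{12}^2}{a_{11}+a_{22}-2a_{12}},\qquad A=\bar a-a_{12},\qquad \kappa=\frac{a_{11}-a_{22}}{\sqrt{A(a_{11}+a_{22}-2a_{12})}}.\tag{2}
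$$

The collapse point is $\bar a=0$. For $a_{11}=a_{22}=a$ one has $\bar a=(a+a_{12})/2$, $A=(a-a_{12})/2$ and $\kappa=0$.

The matrix $a_{ij}-\bar a$ has rank one. We therefore rotate to $\psi=\psi_1\cos\vartheta+\psi_2\sin\vartheta$ and $\chi=\psi_1\sin\vartheta-\psi_2\cos\vartheta$, with $\tan^2\vartheta=(a_{11}-a_{12})/(a_{22}-a_{12})$. Apart from the kinetic term, the Hamiltonian density becomes exactly

$$
-\tfrac{\Delta}{2}\hat n+\Delta\chi^\dagger\chi+h(\psi^\dagger\chi+\chi^\dagger\psi)+2\pi\bar a:\!\hat n^2\!:+\tfrac G2:\!(\psi^\dagger\chi+\chi^\dagger\psi+\kappa\chi^\dagger\chi)^2\!:.\tag{3}
$$

Here $G=4\pi A$, $\Delta=2\omega_R\sin2\vartheta+\delta\cos2\vartheta\ge0$ and $h=\omega_R\cos2\vartheta-\frac\delta2\sin2\vartheta$. The choice $h=0$ is the optimal detuning of Ref. [6].

At density $n$, let $U=Gn$ and $z=1+\Delta/U$. We consider

$$
\lambda=A\sqrt{U+\Delta}\ll1,\qquad |\bar a|\lesssim\lambda A,\qquad |h|\lesssim\lambda U,\qquad |\kappa|\lesssim1,\tag{4}
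$$

with $z\ge1$ arbitrary. This is the regime in which the mean-field and Gaussian energies compete. The interaction ranges are assumed to be at most comparable to $A$.

### Equation of state

The spin mode has energy $E_p=\sqrt{\xi_p(\xi_p+2U)}$, where $\xi_p=p^2/2+\Delta$. Its Bogoliubov amplitudes obey $u_p^2-v_p^2=1$ and $s_p\equiv u_p-v_p=\sqrt{\xi_p/E_p}$. We write its normal and anomalous densities as $\tilde n=U^{3/2}\nu/4\pi^2$ and $\tilde m=U^{3/2}\eta/4\pi^2$, where

$$
\nu=\frac{\pi}{2\sqrt{2z}}\,{}_2F_1\big(\tfrac14,\tfrac34;2;z^{-2}\big),\qquad \eta=\pi\sqrt{2z}\;{}_2F_1\big(-\tfrac14,\tfrac14;1;z^{-2}\big).\tag{5}
$$

In particular $\nu(1)=4/3$ and $\eta(1)=4$. Our main result, derived in the Methods, is the energy density

$$
\begin{aligned}
\mathcal E={}&-\frac{\Delta}{2}n+2\pi\bar a n^2+\frac{U^{5/2}}{10\pi^2}(z\nu+\eta)\\
&+A^4n^3\Big[C\ln(Ur_3^2)+F(z)+\kappa^2F_\kappa(z)\Big]\\
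&-\frac{nh}{\Delta+2U}\Big[h+\frac{2\kappa A}{\pi}U^{3/2}(2\nu+\eta)\Big]+O(An^2\lambda^3\ln\lambda).
\end{aligned}\tag{6}
$$

The first line is the known Gaussian theory [5,6], whose interaction energy is of order $An^2\lambda$. The remaining terms are the complete contribution of order $An^2\lambda^2$.

The length $r_3$ encodes three-body scattering at short distance and depends on neither $n$ nor $\Delta$. Recombination, if present, adds an imaginary part to $\ln r_3$. The coefficient of the logarithm is

$$
C=8\pi\Big(\frac{2\pi}{3}-\sqrt3\Big)+16\pi\Big(\frac{4\pi}{3}-\sqrt3\Big)\kappa^2\simeq9.107+123.5\,\kappa^2,\tag{7}
$$

and the crossover functions are

$$
F=-4J-16\nu(\nu+\eta),\qquad F_\kappa=-4K+16\nu^2+8\eta^2-\frac{16(2\nu+\eta)^2}{z+1}.\tag{8}
$$

To define $J$ and $K$ we use units with $U=1$. Let $p=\sqrt{x+1/x-2z}$, $q=\sqrt{y+1/y-2z}$ and $x_0=z+\sqrt{z^2-1}$. Then

$$
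J=\lim_{Y\to\infty}\bigg\{\int_{x_0}^Y\frac{dy}{y^2}\int_{x_0}^\infty\frac{dx}{x^2}\Big[2(x-1)(x+y-2)L-\frac{4q(x^2-1)}{p}\Big]-c\ln Y\bigg\},\tag{9}
$$

with

$$
L=\ln\frac{x+y-2z+pq}{x+y-2z-pq},\qquad c=\frac{4\pi^2}{3}-2\sqrt3\,\pi.
$$

Next let $p'=|\mathbf p+\mathbf q|$ and $T_q=v_q(u_ps_{p'}+u_{p'}s_p)/2$, and let $T$ be the sum of $T_q$ over cyclic permutations of $(q,p,p')$. With the angular integration done first,

$$
K=\lim_{Y\to\infty}\bigg\{\frac{2}{\pi^2}\int_{q^2<Y}\!d^3q\int d^3p\Big[\frac{T_qT}{E_p+E_q+E_{p'}}-\frac{v_q^2}{p^2}\Big]-c_\kappa\ln Y\bigg\},\tag{10}
$$

where $c_\kappa=16\pi^2/3-4\sqrt3\,\pi$. Both limits are finite for every $z\ge1$.

### Weak Rabi coupling

For the symmetric mixture on resonance, $\Delta=2\omega_R$ and $U=2\pi(a-a_{12})n$. To first order in $\omega_R$, equation (6) gives

$$
\mathcal E=-\omega_Rn+2\pi\bar an^2+\frac{8U^{5/2}}{15\pi^2}+\frac{2\omega_RU^{3/2}}{3\pi^2}+A^4n^3\Big[C\ln(Ur_3^2)+F_0+\frac{2\omega_R}{U}F_1\Big].\tag{11}
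$$

Let $\mathrm{Cl}_2(x)=\sum_{j\ge1} j^{-2}\sin jx$ and $V=\mathrm{Cl}_2(\pi/3)\simeq1.01494$. The constants $F_0=F(1)$ and $F_1=F'(1)$ are

$$
\begin{aligned}
F_0&=\frac{1712}{9}+\frac{448}{3}\zeta(3)-\frac{26\pi^2}{3}-8\sqrt3\,\pi(4-\ln3)-\Big(\frac{64\pi}{3}+40\sqrt3\Big)V\simeq19.553,\\
F_1&=\frac{2816}{9}+\frac{32\pi^2}{3}-80\sqrt3\,\pi\simeq-17.147.
\end{aligned}\tag{12}
$$

Equation (11) carries the small-$\omega_R$ formula of Ref. [5] one order further. Our Gaussian coefficient $2/(3\pi^2)$ differs from the $14/(3\pi^2)$ printed in the preprint of Ref. [5]. It agrees with the expansion of the result of Ref. [6].

### Strong Rabi coupling

For $h=0$, any $\kappa$ and $U\ll\Delta$, put $k=\sqrt{2\Delta}$. At this order the energy is $\mathcal E=-\Delta n/2+2\pi a_dn^2+Dn^3/6+O(n^4)$, with

$$
a_d=\bar a+A^2k+\kappa^2A^3k^2,\qquad D=\frac{48\pi^2A^3}{k}+6A^4\big[C\ln(k^2r_3^2)+d_0+\kappa^2d_1\big],\tag{13}
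$$

$$
\begin{aligned}
d_0&=16\pi^2\ln2-\frac{32\pi^2}{3}+8\sqrt3\,\pi(\ln3-1)-\frac{16\pi}{3}V\simeq-8.531,\\
d_1&=\frac{64\pi^2}{3}\ln\frac92-16\pi^2-16\sqrt3\,\pi(1-\ln2)+\frac{64\pi}{3}V\simeq200.08.
\end{aligned}\tag{14}
$$

Here $a_d$ is the dressed scattering length and $D$ is the effective three-body coupling. At $a_d=0$, $D$ is the scattering hypervolume [11]. The first term of $D$ is the known one [6–8], and the second is its fourth-order correction.

A value of $D$ at a single strong drive fixes $r_3$, and hence the two-loop energy at all other drives. For example, the two-loop term of the *undriven* symmetric mixture is

$$
n^3\Big\{\frac D6-\frac{8\pi^2A^3}{k}+A^4\Big[C\ln\frac{U}{k^2}+F_0-d_0\Big]\Big\},\qquad F_0-d_0\simeq28.08.\tag{15}
$$

### Droplet phase

The bulk of a large droplet minimizes the energy per particle $e=\mathcal E/n+\Delta/2$. We take $h=0$. The Gaussian term of equation (6) can be written as [6]

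$$
\frac{2U^2}{\pi^2}\int_0^1dx\sqrt{x(1-x)(xU+\Delta/2)}.
$$

The Gaussian approximation $e_1(n)$ to $e$ is therefore strictly convex. It has a unique minimum $e_*=e_1(n_*)<0$ when its initial slope is negative. Let $e_2(n)$ be the second line of equation (6) divided by $n$. Away from the binding threshold, perturbing the minimum gives

$$
n_{\rm eq}=n_*-\frac{e_2'(n_*)}{e_1''(n_*)},\qquad e_{\rm eq}=e_*+e_2(n_*).\tag{16}
$$

Without drive, the Gaussian values are Petrov's [2], $n_*=25\pi\bar a^2/(4096A^5)$ and $e_*=2\pi\bar an_*/3$, and $e_1''(n_*)=\pi|\bar a|/n_*$. Setting $\mathcal L=C\ln(4\pi An_*r_3^2)+F_0+\kappa^2F_\kappa(1)$, we obtain

$$
\frac{n_{\rm eq}}{n_*}=1-\frac{25}{4096}\frac{|\bar a|}{A}(2\mathcal L+C),\qquad \frac{e_{\rm eq}}{e_*}=1-\frac{75}{8192}\frac{|\bar a|}{A}\mathcal L.\tag{17}
$$

Eliminating $\mathcal L$ leaves a relation that contains only the scattering lengths:

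$$
\frac{n_{\rm eq}}{n_*}\Big(\frac{e_*}{e_{\rm eq}}\Big)^{4/3}=1-\frac{25\,C}{4096}\frac{|\bar a|}{A}.\tag{18}
$$

Corrections to equations (17) and (18) are of order $(\bar a/A)^2$, up to logarithms.

As the drive increases, the density falls and equation (13) becomes applicable. The liquid is then of the type proposed by Bulgac [18], with $n_{\rm eq}=-6\pi a_d/D$ and $e_{\rm eq}=-6\pi^2a_d^2/D$. It disappears continuously at $a_d=0$, that is, at

$$
\Delta_c=\frac{\bar a^2}{2A^4}\Big(1-2\kappa^2\frac{|\bar a|}{A}+\dots\Big).\tag{19}
$$

This threshold also follows from the two-body problem [6,7]. What is new is the correction, through $D$, to the density and binding energy near it. The discontinuous evaporation of the bulk liquid found in Ref. [5] arises from using the linear expansion where $\omega_R/U$ is no longer small.

For the $^{39}$K parameters of Ref. [6], $(a_{11},a_{22},a_{12})=(33.4,83.4,-53.2)$ Bohr radii, we find $\kappa^2\simeq0.21$ and $C\simeq35$. The modest asymmetry thus supplies about three quarters of the logarithm. The strongest drive in that experiment has $Ak\simeq0.05$. With the purely illustrative choice $r_3=A$, the new term would lower $D$ there by about ten per cent.

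## Discussion

We have extended the equation of state of Rabi-coupled mixtures from one loop to two throughout the regime (4), including the undriven liquid. The new order requires one three-body length, and its dependence on the drive is otherwise universal. Equation (18) can be tested by Monte Carlo methods without knowing that length.

The imaginary Gaussian term of the density mode, which is discarded in Refs. [2,5], does not affect these results. With the corrected compressibility that mode contributes at order $An^2\lambda^{7/2}$. This is smaller than the two-loop term and even than the three-loop term.

At intermediate drive our result is a quadrature, and we have no closed form for $F_\kappa(1)$. We have not computed gradient corrections, which matter for small droplets. Effective ranges much larger than $A$ require additional terms.

## Methods

### Quantum fluctuations at two loops

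We use dimensional regularization, in which scaleless integrals vanish and $g_{ij}=4\pi a_{ij}$ needs no further renormalization [10]. First set $\bar a=0$ and write $\psi=\sqrt{n_0}+\phi$, where $\phi$ has no zero-momentum part.

The quadratic Hamiltonian leaves $\phi$ free and is diagonalized by $\chi_{\mathbf p}=u_pb_{\mathbf p}-v_pb^\dagger_{-\mathbf p}$. With $\int_p=\int d^3p/(2\pi)^3$, we have $\tilde n=\int_pv_p^2$ and $\tilde m=-\int_pu_pv_p$. Expanding in $U/(\xi_p+U)$ and integrating term by term gives equation (5).

The zero-point energy $\mathcal E_1$ is homogeneous of degree $5/2$ in $(\Delta,U)$. It satisfies $\partial_\Delta\mathcal E_1=\tilde n$ and $\partial_U\mathcal E_1=\tilde n+\tilde m$. Euler's relation then yields the Gaussian term of equation (6).

The remaining interactions are

$$
H_3=G\sqrt{n_0}\big[\phi^\dagger(\chi\chi+\chi^\dagger\chi)+\kappa\chi^\dagger\chi\chi+{\rm h.c.}\big],\qquad H_4=\tfrac G2:\!(\phi^\dagger\chi+\chi^\dagger\phi+\kappa\chi^\dagger\chi)^2\!:.\tag{20}
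$$

At fixed $n$ there are five contributions of order $An^2\lambda^2$.

1. Inserting $n_0=n-\tilde n$ in $\mathcal E_1$ gives $-G\tilde n(\tilde n+\tilde m)$.

2. The expectation value of $H_4$ is $\kappa^2G(2\tilde n^2+\tilde m^2)/2$.

3. The $h$ term and the contractions of $H_3$ shift the uniform part of $\chi$. A real shift $\chi_0$ costs $(\Delta+2U)\chi_0^2+2\sqrt n\,[h+\kappa G(2\tilde n+\tilde m)]\chi_0$. The minimum is $-n[h+\kappa G(2\tilde n+\tilde m)]^2/(\Delta+2U)$.

4. $H_3$ creates one $\phi$ particle and two spin quasiparticles with amplitude $-G\sqrt n(s_pv_q+s_qv_p)$. Second-order perturbation theory, with weight $1/2$ and the symmetry $p\leftrightarrow q$, gives

$$
-G^2n\int_q\int_p\frac{s_pv_q(s_pv_q+s_qv_p)}{E_p+E_q+p'^2/2}.\tag{21}
$$

5. $H_3$ creates three spin quasiparticles with amplitude $-2\kappa G\sqrt n\,T$. With weight $1/6$, and $T^2\to3T_qT$ by symmetry, this gives

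$$
-2\kappa^2G^2n\int_q\int_p\frac{T_qT}{E_p+E_q+E_{p'}}.\tag{22}
$$

In both integrands we subtract $v_q^2/p^2$, whose $p$ integral is scaleless. After angular averaging, the $p$ integrals then converge in three dimensions. The $q$ integrals diverge logarithmically, with coefficients independent of $\Delta$ that are computed below. Replacing dimensional regularization by a cutoff $q<\Lambda$ therefore changes the energy only by a constant times $A^4n^3$.

For $U=1$ set $x=u_p/v_p=\xi_p+1+E_p$ and $y=u_q/v_q$. Then

$$
v_p^2=\frac1{x^2-1},\qquad s_p^2=\frac{x-1}{x+1},\qquad p\,dp=\frac{x^2-1}{2x^2}dx.
$$

The denominator of equation (21) is $x+y-2z+\mathbf p\cdot\mathbf q$, and its angular integral produces $L$. Equations (21) and (22) sum to

$$
-4A^4n^3\big[J+\kappa^2K+(c+\kappa^2c_\kappa)\ln(\Lambda^2/U)\big].
$$

The three-body contact energy $g_3(\Lambda)n^3/6$ cancels the dependence on $\Lambda$. We define $r_3$ by $g_3(\Lambda)=6A^4C\ln(\Lambda^2r_3^2)$, with $C=4(c+\kappa^2c_\kappa)$. Adding contributions 1–3 gives equations (6)–(10) at $\bar a=0$.

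### Power counting

Each further loop costs a factor $\lambda$, up to logarithms. The term $2\pi\bar a\langle:\!\hat n^2\!:\rangle$ equals $2\pi\bar an^2[1+O(\lambda^2)]$. Indeed, $\phi$ is in its vacuum at one loop, and the cross term $2n_0\tilde n$ only restores $n^2$. Since $\bar a=O(\lambda A)$, nothing else involving $\bar a$ appears below the remainder.

The soft self-energy of $\phi$ is $O(\lambda U)$. Inserting it $j$ times produces $\int d^3p/p^{2j-2}$, which is infrared finite for $j\le2$. The terms with $j\ge3$ resum into the zero-point energy of the phonon, of order $(\lambda U)^{5/2}\lesssim An^2\lambda^{7/2}$.

Effective-range vertices vanish in a uniform condensate and first contribute at order $An^2\lambda^3$. A finite range also lets the drive shift $\bar a$ by a density-independent amount $O(A^3\Delta)$. We regard this shift as included in $\bar a$. It drops out if $\bar a$ is eliminated in favour of $a_d$.

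### Auxiliary integrals

Define

$$
f_\alpha(\theta)=\ln(2\cosh\theta+2\cos\alpha)-\theta,\qquad d\varphi_\alpha=\frac{\sin\alpha\,d\theta}{2\cosh\theta+2\cos\alpha}.
$$

Expansion in $e^{-\theta}$ on $(0,\infty)$ gives

$$
\int d\varphi_\alpha=\frac\alpha2,\qquad \int\theta\,d\varphi_\alpha=\mathrm{Cl}_2(\pi-\alpha),\qquad \int f_\alpha\,d\theta=\frac{\pi^2}6-\frac{\alpha^2}2.
$$

With $w(x)=\frac x2\ln|2\sin\frac x2|+\frac12\mathrm{Cl}_2(x)$ and $\mathrm{Cl}_3(x)=\sum_{j\ge1}j^{-3}\cos jx$, we also have

$$
\int_0^\infty(\theta+f_\beta)\,d\varphi_\alpha=w(\alpha+\beta)+w(\alpha-\beta),\tag{23}
$$

$$
\begin{aligned}
g(\alpha,\beta)\equiv\int_0^\infty\theta f_\alpha'f_\beta\,d\theta={}&\tfrac12(\alpha^2-\beta^2)\ln|2\cos\beta-2\cos\alpha|-\beta\big[\mathrm{Cl}_2(\beta+\alpha)+\mathrm{Cl}_2(\beta-\alpha)\big]\\
&-\mathrm{Cl}_3(\alpha+\beta)-\mathrm{Cl}_3(\alpha-\beta)-4\mathrm{Cl}_3(\pi-\alpha)+2\mathrm{Cl}_3(\pi-\beta).
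\end{aligned}\tag{24}
$$

To prove these, differentiate in $\beta$ and use partial fractions. The two sides of equation (23) have the same derivative, and so do those of equation (24). The derivatives are, respectively,

$$
\frac{\beta\sin\alpha-\alpha\sin\beta}{2(\cos\beta-\cos\alpha)},\qquad 2\mathrm{Cl}_2(\pi-\beta)-\frac{(\alpha^2-\beta^2)\sin\beta}{2(\cos\beta-\cos\alpha)}.
$$

The integration constants follow from $\int_0^\pi f_\beta\,d\beta=0$.

### The strong-coupling limit

Measure momenta in units of $k$. As $z\to\infty$, $u_p$ and $s_p$ tend to $1$, and $v_p\propto1/(1+p^2)$. The energy denominators become $p^2+q^2+\mathbf p\cdot\mathbf q+\gamma$, with $\gamma=1$ in $J$ and $\gamma=3/2$ in $K$.

Put $S=\sqrt{\gamma+3q^2/4}$ and $\varphi=\arctan[q/(2+2S)]$. The standard one-loop integrals are

$$
\int d^3p\Big[\frac1{p^2+q^2+\mathbf p\cdot\mathbf q+\gamma}-\frac1{p^2}\Big]=-2\pi^2S,\qquad \int\frac{d^3p}{(1+p^2)(p^2+q^2+\mathbf p\cdot\mathbf q+\gamma)}=\frac{4\pi^2\varphi}{q}.\tag{25}
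$$

The cut-off integrals in equations (9) and (10) become $-8\pi\mathcal A_1+16\pi\mathcal B_1$ and $-16\pi\mathcal A_{3/2}+64\pi\mathcal B_{3/2}$, where

$$
\mathcal A_\gamma=\int_0^\Lambda\frac{q^2S\,dq}{(1+q^2)^2},\qquad \mathcal B_\gamma=\int_0^\Lambda\frac{q\varphi\,dq}{1+q^2},\qquad Y=2z\Lambda^2.
$$

At large $q$, $S\to\sqrt3q/2$ and $\varphi\to\pi/6$. This ultraviolet behaviour is the same for every $z$ and gives $c$ and $c_\kappa$. Integration by parts yields

$$
\mathcal A_1=\tfrac{\sqrt3}2\ln(\sqrt3\Lambda)-\tfrac{\sqrt3}4-\tfrac\pi{12},\qquad \mathcal A_{3/2}=\tfrac{\sqrt3}2\ln(\sqrt2\Lambda)-\tfrac{\sqrt3}4,\qquad 2\mathcal B_\gamma=\tfrac\pi3\ln\Lambda-W_\gamma,
$$

with $W_\gamma=\int\ln(1+q^2)\,d\varphi$. To evaluate $W_\gamma$, substitute $q=\sqrt{4\gamma/3}\,\sinh\theta$.

- For $\gamma=1$: $1+q^2=(4\cosh^2\theta-1)/3$ and $d\varphi=d\varphi_{\pi/3}$.
- For $\gamma=3/2$: $1+q^2=(4\cosh^2\theta-2)/2$ and $d\varphi=d\varphi_{5\pi/12}-d\varphi_{\pi/12}$.

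Equation (23) and the identity $\mathrm{Cl}_2(2x)=2\mathrm{Cl}_2(x)-2\mathrm{Cl}_2(\pi-x)$ then give

$$
W_1=\frac\pi2\ln2-\frac V6,\qquad W_{3/2}=\frac\pi6\ln\frac92+\frac V6.
$$

Hence

$$
\begin{aligned}
J+c\ln2z&\to2\sqrt3\,\pi(1-\ln3)+\tfrac{2\pi^2}3-4\pi^2\ln2+\tfrac{4\pi}3V,\\
K+c_\kappa\ln2z&\to4\sqrt3\,\pi(1-\ln2)-\tfrac{16\pi^2}3\ln\tfrac92-\tfrac{16\pi}3V.
\end{aligned}\tag{26}
$$

The other terms of equation (8) tend to $-8\pi^2$ in $F$ and to $16\pi^2z-32\pi^2$ in $F_\kappa$. Using $z=1+\Delta/U$, we obtain equations (13) and (14).

### The weak-coupling limit

At $z=1$, set $x=e^\theta/\tau$ and $y=e^{-\theta}/\tau$. Write $\sigma=\cosh\theta$, $S_\pm=2\sigma\pm1$ and $t=e^{-|\theta|}$. The domain is $0<\tau<t$, and the logarithm factorizes:

$$
L=\ln\frac{(1-\tau)(S_+-\tau)}{(1+\tau)(S_--\tau)}.\tag{27}
$$

It vanishes at $\tau=t$ and equals $L_0=\ln(S_+/S_-)$ at $\tau=0$. The integrand of $J$ becomes $8(e^\theta-\tau)(\sigma-\tau)L\,d\tau\,d\theta/\tau$, and the cutoff is $\tau>e^{-\theta}/Y$.

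The subtraction in equation (9) removes the growth at large $\theta$. We therefore take finite parts, $\int_0^\infty\theta^je^{\rho\theta}d\theta=j!/(-\rho)^{j+1}$ for either sign of $\rho$. Only odd powers of $t$ occur at large $|\theta|$, so no boundary constants arise.

For $\theta>0$ define $\ell_\pm=\ln[S_\pm/(S_\pm-t)]$. Then

$$
\ell_+-\ell_-=-2\,\mathrm{artanh}\,t^3,\qquad \ell_++\ell_-=\ln(1-t^6)-2\ln(1-t^2).
$$

Termwise integration gives

$$
\begin{aligned}
\Phi(\rho)&=\int_{-\infty}^\infty e^{\rho\theta}L_0\,d\theta=\frac{2\pi\sin(\pi\rho/6)}{\rho\cos(\pi\rho/2)},\\
M(\rho)&=\int_0^\infty(\ell_+-\ell_-)\cosh\rho\theta\,d\theta=-\frac{\pi}{2\rho}\tan\frac{\pi\rho}6,\\
P(\rho)&=\int_0^\infty(\ell_++\ell_-)\cosh\rho\theta\,d\theta=-\frac1{\rho^2}-\frac\pi\rho\cot\frac{\pi\rho}2+\frac\pi{2\rho}\cot\frac{\pi\rho}6.
\end{aligned}\tag{28}
$$

**The constant $F_0$.** The lower limit of the $\tau$ integral contributes $8e^\theta\sigma L_0(\ln Y+\theta)$. Its $\theta$ integral is $4[\Phi(0)+\Phi(2)]\ln Y+4\Phi'(2)$, which reproduces $c\ln Y$. In the rest only the part even in $\theta$ survives. Thus

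$$
J(1)=4\Phi'(2)+16B,\qquad B=\int_0^\infty d\theta\int_0^t\frac{d\tau}\tau(\sigma-\tau)^2L,
$$

with the logarithm at $\tau=0$ dropped. We integrate by parts in $\theta$, using $\partial_\theta L=\sum_\pm\pm2\sinh\theta/(S_\pm-\tau)$. The $\tau$ integral is then elementary:

$$
B=-\sum_\pm\pm\int_0^\infty d\theta\,\sinh\theta\Big[\frac{\theta+\sigma\sinh\theta}{S_\pm}(\ell_\pm-\theta)+2(\theta S_\pm-2\sinh\theta)\ell_\pm\Big].
$$

With $\sigma\sinh^2\theta/S_\pm=\sigma^2/2\mp\sigma/4-3/8\pm3/(8S_\pm)$, this reduces to

$$
B=-\frac Q2-\frac{3Z}8-\frac12+\frac74M(2)-\frac{15}8M(0)-2M'(2)+\frac14P(1)-2P'(1),\tag{29}
$$

where

$$
Z=\sum_\pm\int_0^\infty\frac{\ell_\pm-\theta}{S_\pm}\,d\theta,\qquad Q=\sum_\pm\pm\int_0^\infty\frac{2\theta\sinh\theta}{S_\pm}(\ell_\pm-\theta)\,d\theta.
$$

Since $\ell_+=f_{\pi/3}-f_0/2$ and $\ell_-=f_{2\pi/3}-f_\pi/2$, equation (23) gives $Z=(\pi\ln3-5V)/\sqrt3$. Likewise,

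$$
Q=\int_0^\infty\theta(\ell_+-\ell_-+2L_0)\,d\theta+g(\tfrac\pi3,\tfrac\pi3)-g(\tfrac{2\pi}3,\tfrac{2\pi}3)-\tfrac12g(\tfrac\pi3,0)+\tfrac12g(\tfrac{2\pi}3,\pi).
$$

The first integral is $35\zeta(3)/12$. By equation (24), the four values of $g$ are, in order,

$$
\frac{\zeta(3)}3-\frac{2\pi V}9,\qquad \frac{4\pi V}9-\frac{11\zeta(3)}9,\qquad -\frac{7\zeta(3)}{18},\qquad 0.
$$

Hence $Q=[14\zeta(3)-2\pi V]/3$, and

$$
J(1)=\Big(\frac{16\pi}3+10\sqrt3\Big)V-\frac{112}3\zeta(3)+2\sqrt3\,\pi(4-\ln3)+\frac{13\pi^2}6-76.\tag{30}
$$

Then $F_0=-4J(1)-1024/9$, which is the value in equation (12).

**The slope $F_1$.** At fixed $x$ and $y$,

$$
\partial_zL=\frac2{pq}\Big[\frac{xy-1}{x^2+xy+y^2-2z(x+y)+1}-1\Big],\tag{31}
$$

and $L$ vanishes on the moving boundary $x=x_0$ or $y=x_0$. Also $\nu'=-\int_{x_0}^\infty dy/(qy^2)$, and $(\nu+\eta)'=2$ at $z=1$.

Both $J'$ and $\nu'$ diverge logarithmically at $y=1$ as $z\to1$. The divergences cancel in the integrand of $F'$, so we may cut both integrals at $y=1+\epsilon$. Define

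$$
I_\epsilon=\int_{1+\epsilon}^\infty\frac{dy}{y^{3/2}(y-1)}=\ln\frac4\epsilon-2+o(1).
$$

Then $4[\nu(\nu+\eta)]'=32/3-64I_\epsilon/3$. The term $-1$ in equation (31) factorizes and contributes $16I_\epsilon-16$ to $J'$. The other term contributes $16\Gamma_\epsilon$, where, after combining $\pm\theta$,

$$
\Gamma_\epsilon=\int_0^\infty d\theta\int_0^{t/(1+\epsilon)}\frac{2(\sigma-\tau)^2(1-\tau^2)\,d\tau}{(S_+-\tau)(S_--\tau)(t-\tau)(t^{-1}-\tau)}.
$$

The integrand has the partial fractions

$$
-2+\frac{t^2\sinh\theta}{t-\tau}-\frac{t^{-2}\sinh\theta}{t^{-1}-\tau}+\sum_\pm\frac{2\sigma(\sigma\pm1)^2}{S_\pm-\tau}.
$$

The first three terms integrate to $-2$, $\frac13\ln(1/\epsilon)$ and $\frac13+\frac23\ln2$. The last gives $\frac12P(3)+\frac72P(1)+2M(2)+2M(0)$. Therefore

$$
\Gamma_\epsilon=\frac13\ln\frac4\epsilon-\frac{47}9+\frac{5\sqrt3\,\pi}4-\frac{\pi^2}6.
$$

Collecting terms, $-F_1/4=16\Gamma_\epsilon-16(I_\epsilon+1)/3$. The cutoff cancels and equation (12) follows.

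### Consistency checks

**Two-body scattering.** For $\bar a=h=0$, the exact zero-range solution in the Supplemental Material of Ref. [6] reads, in our notation,

$$
a_d=\frac{\sqrt{2\Delta}\,A^2(1-A\sqrt\Delta)}{1-(1+\sqrt2\kappa^2)A\sqrt\Delta-\sqrt2\kappa^2A^2\Delta}=A^2k+\kappa^2A^3k^2+\dots
$$

The cubic term lies beyond the Gaussian theory and agrees with equation (13).

**Goldstone's theorem.** At small $\Delta$, soft spin modes produce $\delta\tilde n=-\delta\tilde m\propto\Delta\ln\Delta$. Such a term in the energy would signal a spurious gap at $\Delta=0$, so it must cancel.

Contribution 1 multiplies $\delta\tilde n$ by $-G(\tilde n+\tilde m)$. Contribution 4 multiplies it by the opposite amount, because $s_p^2/(E_p+p^2/2)=(1-s_p^2)/2U$ at $\Delta=0$. Contributions 2 and 3 together give the factor $-2\kappa^2G\tilde m$. Contribution 5 gives $+2\kappa^2G\tilde m$, because $T\to v_q$ for soft $q$. Both pairs cancel.

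**The logarithm in the bare basis.** Three atoms with bare labels $i,j,l$ leave the condensate at high momentum with amplitude proportional to $\sum_{r=1}^3t_r/p_r^2$. Here $t_1=a_{jl}(a_{ij}+a_{il})$, and $t_2$, $t_3$ follow cyclically.

Equation (25), normalized to Wu's result [9], gives the coefficient $4\pi\langle\frac{4\pi}3t_1t_2-\sqrt3\,t_1^2\rangle$ of $n^3\ln n$. The average weights each label by its population fraction. At $\bar a=0$ one finds $\langle t_1t_2\rangle=(1+4\kappa^2)A^4$ and $\langle t_1^2\rangle=(2+4\kappa^2)A^4$, which reproduces equation (7). Three-body logarithms of this kind, including the combination $2\pi/3-\sqrt3$, are known from the Bose polaron [19].
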